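\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\RM}{R_{\rm MAN}}
\newcommand{\Rn}{R_{\rm new}}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\ev}{\mathbf e}
\newcommand{\D}{\mathbb D}

\begin{document}
\title{Coded Caching with Private Demands: A Factor of Two, and the Limit of Linear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching lets one broadcast serve many cache-aided users, but the broadcast may disclose what they asked for. Wan and Caire formulated the problem of keeping demands private when each of $K$ users, with a cache of $M$ files, requests $L$ out of $N$ files. They proved order optimality within a factor of $22$ in part of the parameter range. The best factor known for all parameters is $6$.

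This paper reduces the factor to $2$ for all $K,N,L,M$, both in the original model and in the relaxed model of later work. The new ingredient is a private scheme with load $LN/(L+M)$ for any number of users.

We then remove the constant gap for every scheme whose placement \emph{or} delivery is linear. In this class the optimal private load is $1+O(L/M)$ times the load of the non-private Maddah-Ali--Niesen (MAN) scheme, uniformly in $K$ and $N$. The converse does not use privacy, so it also shows that the MAN scheme is asymptotically optimal in this class for the classical problem. For schemes that are nonlinear in both phases this question remains open, but we lower the gap to $\pi/2$ in a many-user limit.
\end{abstract}

\section{Introduction}
\subsection{Brief Review of Coded Caching}
In the shared-link model of Maddah-Ali and Niesen (MAN)~\cite{MAN}, a server with $N$ files fills the caches of $K$ users before their requests are known (\emph{placement}). It later answers all requests with one broadcast (\emph{delivery}), whose normalized length is the \emph{load}. With single requests and caches of $M=tN/K$ files, the MAN scheme has load $(K-t)/(t+1)$.

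This load is optimal under uncoded placement when $N\ge K$~\cite{WTP,YMA18}. For coded placement, Yu, Maddah-Ali and Avestimehr~\cite{YMA19} determined the optimal load within a factor of $2.00884$, and exactly when $K\le5$ and $N$ is large. Cao and Xu~\cite{CaoXu} obtained sharper bounds for linear schemes when $N=K=3$. When each user requests $L$ files, a factor of $4$ was proved in~\cite{GR}.

\subsection{Existing Private Coded Caching Schemes}
Engelmann and Elia~\cite{EE} proposed hiding the real users among virtual ones. Wan and Caire~\cite{WC} gave an information-theoretic formulation with $L$ requests per user. Their virtual-user scheme is order optimal within a factor of $22$ (at most $8$ if $L=1$), except possibly when $N>LK$ and $M<N/K$.

For $L=1$, Kamath~\cite{Kamath} gave a simple form of the virtual-user scheme. Gurjarpadhye \emph{et al.}~\cite{Gur} obtained factors of $3$ for $K<N$ and $8$ for $N\le K$. Yan and Tuninetti~\cite{YT} introduced privacy keys, which protect against colluding users. The closest work to this paper is by Lu, Liu, Kang and Li~\cite{Lu}. They extended the converse of~\cite{YMA19} to multiple requests, proved a factor of $6$ for all $K,N,L$, and solved the case $K=2$. The models of~\cite{Gur,Lu} allow the server to hide the composition of its broadcast, whereas the model of~\cite{WC} does not. We treat both models.

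\subsection{A Toy Example}
Let $L=M=1$, with $K$ and $N$ arbitrary. Split each file $F_n$ into packets $F_n(\av)$ indexed by the binary $K\times N$ arrays $\av$. Let $\ev_{k,\ell}$ be the array with a single one, in position $(k,\ell)$. User $k$ holds a secret random permutation $\pi_k$ of the file indices and caches
\[
\bigoplus_{n=1}^N F_n(\av+\ev_{k,\pi_k(n)})\qquad\text{for every }\av .
\]
Given the demands $d_1,\dots,d_K$, the server announces the positions $\pi_k(d_k)$. These are uniform, so they reveal nothing. From every file it sends the packets for which $\sum_k a_{k,\pi_k(d_k)}$ is even.

For such an $\av$, user $k$ has received every term of its cached sum except the term $n=d_k$, which it therefore recovers. These terms make up the missing half of $F_{d_k}$. The load is $N/2$, however large $K$ is.

\subsection{Contributions}
\begin{itemize}
\item \textbf{A new private scheme.} We generalize the example to achieve load $LN/(L+M)$.
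\item \textbf{Order optimality within a factor of $2$.} This holds for all parameters, in both models, against arbitrary schemes.
\item \textbf{A matching converse when one phase is linear.} In this class the optimal cache size for a given load is determined to within $\pm L$ files. The multiplicative gap is $1+O(L/M)$.
\item \textbf{A gap of $\pi/2$ for arbitrary schemes with many users.}
\end{itemize}
Table~\ref{tab} summarizes the comparison with earlier work.

\begin{table}[h]
\centering
\caption{Order optimality factors.}\label{tab}
\begin{tabular}{|l|l|c|}
\hline
 & Range & Factor\\\hline
Wan and Caire~\cite{WC} & $N\le LK$ or $M\ge N/K$ & $22$\\
Lu \emph{et al.}~\cite{Lu} & all parameters & $6$\\\hline
Theorem~\ref{thm:two} & all parameters & $2$\\
Theorem~\ref{thm:lin} & one phase linear, $M>3L$ & $1+O(L/M)$\\
Theorem~\ref{thm:pi} & $K\to\infty$, then $M/L,\ N/M\to\infty$ & $\pi/2+o(1)$\\\hline
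\end{tabular}
\end{table}

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} presents the schemes and the converse for linear schemes. Section~\ref{sec:concl} concludes. The order optimality results for arbitrary schemes are proved in the Appendices.

\subsection{Notation Convention}
We write $[a:b]=\{a,\dots,b\}$ and $[n]=[1:n]$. The library is $F=(F_1,\dots,F_N)$, and $F_{\mathcal T}=(F_n)_{n\in\mathcal T}$. Entropies are measured in units of one file.

\section{System Model and Related Results}\label{sec:model}
\subsection{System Model}
Let $K\ge2$ and $N\ge L\ge1$. The files are independent and uniform on $\mathbb F_q^B$, where the field may be chosen freely and $B$ is large. The server has randomness $\Theta$, independent of the files and the demands. All metadata have negligible size as $B\to\infty$.

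\emph{Placement Phase.} User $k$ stores $Z_k=(\mathscr M(C_k),C_k)$. The metadata $\mathscr M(C_k)$ is a function of $\Theta$. The content $C_k$ is a function of $(F,\mathscr M(C_k))$ and satisfies $H(C_k)\le M$.

\emph{Delivery Phase.} User $k$ requests an $L$-subset $d_k\subseteq[N]$, and every demand tuple $\D=(d_1,\dots,d_K)$ has positive probability. The server sends $X=(\mathscr M(P),P)$. The metadata $\mathscr M(P)$ is a function of $(\Theta,\D)$. The payload $P$ is a function of $(F,\mathscr M(P))$ and has entropy at most $R$ for every value of $\D$. For all $k\in[K]$ we require
\begin{align}
H(F_{d_k}\mid X,Z_k,d_k)&=0, &&\text{(Decodability)}\\
I\big((d_j)_{j\ne k};X,Z_k\mid d_k\big)&=0. &&\text{(Privacy)}\label{eq:priv}
\end{align}

\emph{Objective.} Let $R^\star(M)$ be the least $R$ such that $(M,R)$ lies in the closure of the achievable pairs. This is the problem of~\cite{WC}. In the \emph{relaxed model}, as in~\cite{Gur,Lu}, $C_k$ may be any function of $(F,\Theta)$ and $P$ any function of $(F,\Theta,\D)$. Its optimal load is denoted by $R^\star_{\rm rel}(M)$, and $R^\star_{\rm rel}\le R^\star$.

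A scheme has \emph{linear placement} if, for each value of $\Theta$, every $C_k$ is an $\mathbb F_q$-affine function of $F$. It has \emph{linear delivery} if the same is true of $P$ for each value of $(\Theta,\D)$. Coding across files is allowed and the decoders are arbitrary. Let $R^\star_{\rm lin}(M)$ be the optimal load, in either model, over private schemes with at least one of these two properties.

\emph{Convention for converse proofs.} Except in Lemma~\ref{lem:priv}, privacy is not used. We draw $\D$ from a convenient distribution independent of $\Theta$, compute entropies with $(\Theta,\D)$ fixed, and then average. Thus $H(C_k)\le M$, $H(P)\le R$, and $F_{d_k}$ is a function of $(P,C_k)$. We often use Han's inequality: for a uniformly random $L$-subset $d$ and any variable $T$ that does not depend on the choice of $d$,
\begin{equation}\label{eq:han}
\mathbb E_d\,H(F_d\mid T)\ge \frac LN H(F\mid T).
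\end{equation}

\subsection{MAN Coded Caching Scheme}
For $t\in[0:K]$, the MAN placement splits each file into equal subfiles $F_{n,\mathcal W}$, indexed by the $t$-subsets $\mathcal W\subseteq[K]$. User $k$ stores those with $k\in\mathcal W$. Running the MAN delivery $L$ times achieves, without privacy, the pairs $\big(tN/K,\ L(K-t)/(t+1)\big)$.

Let $\RM(M)$ be the piecewise linear interpolation of these pairs, set to $0$ for $M\ge N$. It is convex, and its $n$-th segment has $KM/N\in[n-1,n]$. Hence
\begin{equation}\label{eq:man}
\frac{\RM(M)}L=\max\Big\{0,\ \max_{n\in[K]}\Big(\frac{2K-n+1}{n+1}-\frac{K(K+1)}{n(n+1)}\frac MN\Big)\Big\}.
\end{equation}
The term $n=K$ gives $\RM(M)\ge L(1-M/N)$.

On the $n$-th segment put $z=KM/(nN)\le1$. Then $\RM+L=L\frac{K+1}{n+1}(2-z)$ and $M|\RM'|=L\frac{K+1}{n+1}z$. Since $z(2-z)\le1$ and $(K+1)n\le K(n+1)$, we obtain
\begin{equation}\label{eq:manub}
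\RM(M)\le L(N-M)/M\qquad(0<M\le N).
\end{equation}
Since $z\le 2-z$, we also have $M|\RM'|\le\RM+L$. By convexity, $\RM(M+\lambda)\ge\RM(M)-\frac\lambda M(\RM(M)+L)$ for $\lambda\ge0$. Therefore
\begin{equation}\label{eq:shift}
\RM(M+\lambda)\ge\Big(1-\frac{2L}M\Big)\RM(M)\qquad\text{if }0\le\lambda\le\min\{L,\RM(M)\}.
\end{equation}

\section{Main Results}\label{sec:main}
We begin with achievability. The proof is in Section~\ref{sub:schemes}.

\begin{thm}[Private Schemes]\label{thm:ach}
We have $R^\star\le\Rn$, where $\Rn$ is the lower convex envelope of the following pairs:
\begin{align}
&\Big(M,\ \frac{LN}{L+M}\Big), && 0\le M\le N, &&\text{(zigzag scheme)}\label{eq:A}\\
&\Big(M,\ \frac{L(N-M)}M\Big), && 0<M\le N, &&\text{(virtual users)}\label{eq:B}\\
&\Big(L+\frac{t(N-L)}K,\ L\frac{K-t}{t+1}\Big), && t\in[0:K]. &&\text{(privacy keys)}\label{eq:C}
\end{align}
These schemes are linear in both phases. They remain private against colluding users who know the library. In the relaxed model, the pair $(0,LK)$ is also achievable.
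\end{thm}

The new part is~\eqref{eq:A}. It combines the index shifts of zigzag storage codes~\cite{TWB} with the interference elimination of Tian and Chen~\cite{TC}. Yao and Jafar~\cite{YJ} obtained the same expression, by asymptotic interference alignment, for broadcasting with generic linear demands and side information and without privacy. Here a single placement must serve all demands, and these are not generic.

The pairs~\eqref{eq:B} follow from~\cite{WC}. The pairs~\eqref{eq:C} come from the scheme of~\cite{YT} used with $L$ keys, and $(0,LK)$ is in~\cite{Gur,Lu}.

The next result is proved in Appendix~\ref{app:two}.

\begin{thm}[Order Optimality]\label{thm:two}
For all $K\ge2$, $N\ge L\ge1$ and $M\in[0,N]$,
\[
R^\star(M)\le \Rn(M)\le 2R^\star(M),\qquad
R^\star_{\rm rel}(M)\le \min\{\Rn(M),LK\}\le 2R^\star_{\rm rel}(M).
\]
\end{thm}

The lower bound on $R^\star_{\rm rel}$ does not use privacy. So the non-private problem is also characterized within a factor of $2$ for all parameters, improving the constants $2.00884$ of~\cite{YMA19} and $4$ of~\cite{GR}.

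One would like to replace $2$ by a factor that tends to $1$. This is possible as soon as either phase is linear, as we prove in Section~\ref{sub:lin}.

\begin{thm}[Asymptotically Exact Optimality]\label{thm:lin}
Every scheme with linear placement or linear delivery, private or not, over any finite field, satisfies
\begin{equation}\label{eq:lin}
\Big(1-\frac LN\Big)R\ \ge\ \RM\big(M+\min\{L,R\}\big).
\end{equation}
Consequently, for all $K$ and $N$,
\begin{align}
\RM(M+L)&\le R^\star_{\rm lin}(M)\le\RM(M-L), && L\le M\le N,\label{eq:add}\\
\Big(1-\frac{2L}M\Big)\RM(M)&\le R^\star_{\rm lin}(M)\le\Big(1+\frac{2L}{M-3L}\Big)\RM(M), && 3L<M\le N.\label{eq:mult}
\end{align}
\end{thm}

In particular, fix $K$, $L$ and $M/N>0$, and let $N\to\infty$. Then $R^\star_{\rm lin}$ converges to the MAN load. In this limit privacy costs nothing, and linear coded placement gains nothing over uncoded placement.

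The zigzag scheme covers small caches when there are many users. As $K\to\infty$,~\eqref{eq:lin} gives $R\ge\frac{LN}{L+M}\big(1-\frac M{N-L}\big)$. Using this for $M\le\sqrt{LN}$ and~\eqref{eq:mult} otherwise, the gap in this limit is $1+O(\sqrt{L/N})$ uniformly in $M$.

We do not know whether Theorem~\ref{thm:lin} holds for schemes that are nonlinear in both phases. The following weaker statement, proved in Appendix~\ref{app:pi}, shows that the constant $2$ can be improved for them as well.

\begin{thm}[Arbitrary Schemes with Many Users]\label{thm:pi}
For fixed $(N,L,M)$, let $R_\infty=\liminf_{K\to\infty}R^\star_{\rm rel}(M)$. Along any sequence with $M/L\to\infty$ and $N/M\to\infty$,
\[
\liminf\ \frac{M R_\infty}{LN}\ \ge\ \frac2\pi .
\]
The same holds without the privacy constraint.
\end{thm}

Since $\Rn\le LN/M$, the gap in this regime is at most $\pi/2+o(1)$. The converse of~\cite{YMA19,Lu} gives the constant $1/2$ in place of $2/\pi$.

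\section{Coded Caching with Private Demands}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:ach}}\label{sub:schemes}
\emph{Privacy.} The three schemes have the following common form.
\begin{itemize}
\item User $k$ receives an independent secret $\theta_k$ as metadata, and $C_k$ is a function of $(F,\theta_k)$.
\item The server announces labels $\omega_1,\dots,\omega_K$. The label $\omega_k$ is a function of $(\theta_k,d_k)$, and its distribution does not depend on $d_k$.
\item The payload is a function of $F$ and the labels.
\end{itemize}
For any $\mathcal S\subseteq[K]$, the distribution of $\big(F,\omega_1,\dots,\omega_K,(\theta_k)_{k\in\mathcal S}\big)$ given $\D$ then depends only on $(d_k)_{k\in\mathcal S}$. This proves~\eqref{eq:priv} and its colluding version. Memory sharing with independent secrets preserves this form, so it suffices to achieve each pair.

\subsubsection{Zigzag scheme}
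First let $M$ be an integer, and put $p=L+M$.

\emph{Placement Phase.} Split each file into packets $F_n(\av)$, $\av\in\mathbb Z_p^{K\times N}$. The secret $\theta_k$ is a uniformly random permutation $\pi_k$ of $[N]$. For each $\av$ and each $i\in[M]$, user $k$ stores
\begin{equation}\label{eq:zz}
\sum_{n\in[N]}\ \sum_{j\in\mathbb Z_p}\gamma_{k,i,\av,\pi_k(n),j}\ F_n(\av+j\ev_{k,\pi_k(n)}),
\end{equation}
where the public coefficients $\gamma$ are chosen below. This takes $M$ files of memory.

\emph{Delivery Phase.} The label $\omega_k=\pi_k(d_k)$ is a uniform $L$-subset of $[N]$. Let
\[
\mathcal A=\Big\{\av:\ \sum_{k\in[K]}\sum_{\ell\in\omega_k}a_{k,\ell}\bmod p\ \in[0:L-1]\Big\}.
\]
The server sends $F_n(\av)$ for all $n\in[N]$ and $\av\in\mathcal A$. The set $\mathcal A$ contains a fraction $L/p$ of the indices, so the load is $LN/(L+M)$.

\emph{Decodability.} User $k$ uses the sums~\eqref{eq:zz} with $\av\in\mathcal A$. If $n\notin d_k$, a shift along $\ev_{k,\pi_k(n)}$ preserves $\mathcal A$, so all terms from $F_n$ have been received. After removing all received terms, the user has $M|\mathcal A|$ equations. The unknowns are the packets $F_n(\bv)$ with $n\in d_k$ and $\bv\notin\mathcal A$. There are $L\cdot\frac ML|\mathcal A|=M|\mathcal A|$ of them, so the system is square.

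For $\ell\in\omega_k$, every line $\av+\mathbb Z_p\ev_{k,\ell}$ has $L$ points in $\mathcal A$ and $M$ points outside it. Hence each equation contains $LM$ unknowns, and each unknown appears in $LM$ equations. This regular bipartite graph has a perfect matching. Its edges carry distinct coefficients $\gamma$, so the determinant of the system is a nonzero polynomial in $\gamma$.

There are finitely many such determinants, one for each $k$ and each tuple of labels. Over a large enough field, one choice of $\gamma$ makes all of them nonzero.

If $M$ is rational with denominator $w$, split each file into $w$ smaller files and apply the scheme with parameters $(wN,wL,wM)$. Other values of $M$ follow by closure.

\subsubsection{Virtual users}
We use Kamath's form~\cite{Kamath} of this scheme. Identify the $L$-subsets of $[N]$ with $\mathbb Z_Q$, where $Q=\binom NL$. Take the MAN scheme for the $KQ$ virtual users $(k,j)\in[K]\times\mathbb Z_Q$. User $k$ stores the cache of $(k,\theta_k)$, where $\theta_k$ is uniform on $\mathbb Z_Q$.

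The server announces $\omega_k=d_k-\theta_k$ and serves the demand $j+\omega_k$ to each virtual user $(k,j)$. User $k$ thus obtains $F_{d_k}$. The bound~\eqref{eq:manub} holds for any number of users, and it gives~\eqref{eq:B}.

\subsubsection{Privacy keys}
Let $\mathbf F_{\mathcal W}$ be the column of MAN subfiles $(F_{n,\mathcal W})_{n\in[N]}$, and let $\theta_k$ be a uniform $L\times N$ matrix. User $k$ stores $\mathbf F_{\mathcal W}$ if $k\in\mathcal W$, and $\theta_k\mathbf F_{\mathcal W}$ otherwise. This takes $Nt/K+L(1-t/K)$ files of memory.

The label is $\omega_k=\theta_k+E_k$, where the $L\times N$ matrix $E_k$ selects the files in $d_k$. For each $(t+1)$-subset $\mathcal S\subseteq[K]$, the server sends $\sum_{k\in\mathcal S}\omega_k\mathbf F_{\mathcal S\setminus\{k\}}$. User $k\in\mathcal S$ cancels the terms of the other users and subtracts $\theta_k\mathbf F_{\mathcal S\setminus\{k\}}$. It is left with $E_k\mathbf F_{\mathcal S\setminus\{k\}}$, as required. This gives~\eqref{eq:C}.

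\subsubsection{The pair $(0,LK)$ in the relaxed model}
We may assume $LK<N$. The server sends $LK$ distinct files, including all requested ones, in a uniformly random order. It tells each user the positions of that user's files under an independent one-time pad. A user sees $LK$ independent uniform strings, uniformly random positions and uniform ciphertexts, whatever the other demands are. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lin}}\label{sub:lin}
Let $d_1,\dots,d_K$ be independent uniform $L$-subsets, and write $Y_k=(C_k,F_{d_k})$. The usual converse reveals $Y_1,Y_2,\dots$ one after another and charges each newly decoded part to the broadcast. We show that linearity allows this argument to run on $n$ layers at once, for every $n$.

\begin{lem}\label{lem:array}
Suppose the placement or the delivery is linear. Then there are numbers $a(n,k)\ge0$, for $n,k\in[0:K]$, and $y(n,k)\le\min\{L,R\}$, for $n,k\in[K]$, such that $a(0,k)=0$, $a(n,0)=nN$, and for all $n,k\in[K]$,
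\begin{align}
&\textstyle\sum_{i=1}^K y(n,i)\le nR,\label{eq:i}\\
&a(n,k-1)-a(n,k)\le M+y(n,k),\label{eq:ii}\\
&y(n,k)\ge\tfrac LN\big[y(n,k)+a(n,k)-a(n-1,k-1)\big].\label{eq:iii}
\end{align}
\end{lem}

\begin{IEEEproof}[Proof for linear placement]
Identify a subspace $U$ of linear functionals of $F$ with the random variable formed by its values, so that $H(U)=\dim U/B$. Then $C_k\subseteq Y_k$ are subspaces, and $H(U\mid U')=H(U)-H(U\cap U')$.

Let $U_k^0$ be the whole space for all $k$, and let $U_0^j=\{0\}$ for $j\ge1$. For $j,k\ge1$, define
\[
U_k^j=U_{k-1}^j+\big(Y_k\cap U_{k-1}^{j-1}\big).
\]
This is an uncrossing of $Y_1,\dots,Y_k$. For uncoded placement, $U_k^j$ consists of the symbols that lie in at least $j$ of them. By induction, $U_k^j\subseteq U_k^{j-1}$, and $U_k^j$ does not depend on $d_{k+1},\dots,d_K$. Set
\[
a(n,k)=\sum_{j=1}^nH(F\mid U_k^j),\qquad y(n,k)=H(F_{d_k}\mid C_k,U_{k-1}^n).
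\]
Clearly $y(n,k)\le L$, and $y(n,k)\le H(F_{d_k}\mid C_k)\le R$ by decodability.

Fix $n$ and $k$, and write $U=U_{k-1}^n$. Let $f$ be a function on subspaces with $f(V+V')+f(V\cap V')\le f(V)+f(V')$. Apply this with $V=U_{k-1}^j$ and $V'=Y_k\cap U_{k-1}^{j-1}$, whose intersection is $Y_k\cap U_{k-1}^j$. Summing over $j\in[n]$, the right side telescopes:
\begin{equation}\label{eq:tel}
\sum_{j=1}^n\big[f(U_k^j)-f(U_{k-1}^j)\big]\le f(Y_k)-f(Y_k\cap U).
\end{equation}
For $f=H$ this holds with equality. Therefore
\begin{equation}\label{eq:drop}
a(n,k-1)-a(n,k)=H(Y_k\mid U)=H(C_k\mid U)+y(n,k),
\end{equation}
which gives~\eqref{eq:ii}.

We may also take $f=H(\cdot\mid P)$, even if $P$ is nonlinear, because $V\cap V'$ is a function of $V$ and also of $V'$. By decodability, the right side of~\eqref{eq:tel} is then
\[
H(Y_k\mid P,Y_k\cap U)\le H(C_k\mid Y_k\cap U)=H(C_k\mid U).
\]
The last step uses $C_k\cap Y_k\cap U=C_k\cap U$. Subtract this case of~\eqref{eq:tel} from the case $f=H$ to get
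\[
\sum_{j=1}^n\big[I(P;U_k^j)-I(P;U_{k-1}^j)\big]\ge H(Y_k\mid U)-H(C_k\mid U)=y(n,k).
\]
Summing over $k$ and using $I(P;U_K^j)\le R$ gives~\eqref{eq:i}.

Finally, $H(F\mid U)=a(n,k-1)-a(n-1,k-1)$. Together with~\eqref{eq:drop}, this yields
\[
H(F\mid C_k,U)=y(n,k)+H(F\mid U)-H(Y_k\mid U)=y(n,k)+a(n,k)-a(n-1,k-1).
\]
Since $(C_k,U)$ does not depend on $d_k$, inequality~\eqref{eq:han} gives~\eqref{eq:iii}.
\end{IEEEproof}

\begin{IEEEproof}[Proof for linear delivery]
Choose $e$ with $q^e\ge K$, and distinct points $\xi_1,\dots,\xi_K\in\mathbb F_{q^e}$. Regard an element of $\mathbb F_{q^e}^{NB}$ as $e$ libraries, run the scheme on each of them, and divide all entropies by $e$. After removing its constant term, the payload is an $\mathbb F_{q^e}$-linear function of this extended library.

Let $\Phi(x)$ be a polynomial of degree less than $n$, whose $n$ coefficients are independent uniform extended libraries. Give user $k$ its own library
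\[
F^{(k)}=\beta_k\Phi(\xi_k)+S_k .
\]
Here the $\beta_k$ are uniform nonzero scalars and the $S_k$ are uniform extended libraries, all independent. We condition on all $\beta_k$ and $S_k$ throughout. For $n\ge1$, each $F^{(k)}$ is still uniform.

In this proof, compute $C_k$ and $Y_k$ from $F^{(k)}$, and let $T_k=(Y_1,\dots,Y_k)$. Set
\[
a(n,k)=H(\Phi\mid T_k),\qquad y(n,k)=H\big(F^{(k)}_{d_k}\mid C_k,T_{k-1}\big).
\]
As before, $y(n,k)\le\min\{L,R\}$. Also $a(n,k-1)-a(n,k)=H(Y_k\mid T_{k-1})$, which gives~\eqref{eq:ii}.

Let $\widetilde P$ be the collection of payloads for the $n$ coefficients of $\Phi$. By linearity, $\widetilde P$ determines the payload for every $F^{(k)}$. Hence
\[
nR\ge I(\widetilde P;T_K)\ge\sum_kI\big(\widetilde P;F^{(k)}_{d_k}\mid C_k,T_{k-1}\big)=\sum_ky(n,k),
\]
which is~\eqref{eq:i}.

Now write $\Phi(x)=\Phi(\xi_k)+(x-\xi_k)\Phi_1(x)$. The polynomial $\Phi_1$ is uniform of degree less than $n-1$ and independent of $\Phi(\xi_k)$. For $i<k$,
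\[
F^{(i)}=\beta_i(\xi_i-\xi_k)\,\Phi_1(\xi_i)+\big(S_i+\beta_i\Phi(\xi_k)\big).
\]
Given $\Phi(\xi_k)$, the new multipliers and shifts have the same joint distribution as the old ones. Knowing $F^{(k)}$ is equivalent to knowing $\Phi(\xi_k)$, so $H(\Phi\mid T_{k-1},F^{(k)})=a(n-1,k-1)$. Therefore
\[
H(F^{(k)}\mid C_k,T_{k-1})=y(n,k)+H(F^{(k)}\mid T_k)=y(n,k)+a(n,k)-a(n-1,k-1).
\]
Since $(C_k,T_{k-1})$ does not depend on $d_k$, inequality~\eqref{eq:han} gives~\eqref{eq:iii}.
\end{IEEEproof}

\emph{Converse.} Put $M'=M+\min\{L,R\}$. By~\eqref{eq:ii}, $a(n,k)\ge nN-kM'$. Fix $n\in[K]$, and sum~\eqref{eq:iii} over the pairs $(j,k)\in[n]\times[K]$. The $a$-terms telescope along diagonals. Using~\eqref{eq:i},
\begin{align*}
\Big(\frac NL-1\Big)\frac{n(n+1)}2R
&\ge\sum_{k=1}^Ka(n,k)+\sum_{j=1}^{n-1}\big[a(j,K)-a(j,0)\big]\\
&\ge KnN-\frac{K(K+1)}2M'-\frac{n(n-1)}2N .
\end{align*}
Dividing by $Nn(n+1)/2$ gives
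\[
\Big(1-\frac LN\Big)\frac RL\ge\frac{2K-n+1}{n+1}-\frac{K(K+1)}{n(n+1)}\frac{M'}N .
\]
By~\eqref{eq:man}, this proves~\eqref{eq:lin}, and with it the lower bound in~\eqref{eq:add}. For the lower bound in~\eqref{eq:mult} we may assume $R\le\RM(M)$. It then follows from~\eqref{eq:shift} with $\lambda=\min\{L,R\}$.

\emph{Achievability.} The case $N=L$ is trivial. Otherwise, for $M\ge L$, define $\widetilde M\in[0,N]$ by $M=\widetilde M+L(1-\widetilde M/N)$. Memory sharing in~\eqref{eq:C} achieves load $\RM(\widetilde M)$ with cache size $M$. Since $\widetilde M\ge M-L$, the upper bound in~\eqref{eq:add} follows.

Moreover, $M-\widetilde M\le\min\{L,\RM(\widetilde M)\}$. So~\eqref{eq:shift} gives $\RM(M)\ge\big(1-\frac{2L}{M-L}\big)\RM(\widetilde M)$, which yields the upper bound in~\eqref{eq:mult}. \hfill$\square$

\section{Conclusions}\label{sec:concl}
The optimal load of coded caching with private demands is now known within a factor of $2$ for all parameters. If either phase is linear, it equals the non-private MAN load up to a relative error $O(L/M)$.

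The main open question is whether the latter statement holds for all schemes. Each proof of Lemma~\ref{lem:array} needs linearity: one intersects subspaces, and the other combines payloads. Without linearity we obtain only Theorems~\ref{thm:two} and~\ref{thm:pi}. It is also open whether the load of the zigzag scheme can be achieved with small sub-packetization. Our construction uses $(L+M)^{KN}$ packets per file when $M$ is an integer.

\appendices
\section{Proof of Theorem~\ref{thm:two}}\label{app:two}
Write $\nu=N/L$, $m=M/L$ and $r=R/L$.

\subsection{Converse Bounds}
The first lemma is a form of~\cite[Theorem~2]{Lu}, which extends~\cite[Theorem~2]{YMA19} to multiple requests. We include a proof for completeness.

\begin{lem}\label{lem:yma}
Let $s\le\min\{K,\nu\}$ be a positive integer, and let $\alpha\in[0,1]$. Suppose that $c$ satisfies
\begin{equation}\label{eq:cond}
s(s-1)+2\alpha s-j(j+1)\le2c(\nu-j)\qquad\text{for all }j\in[0:s-1].
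\end{equation}
Then every scheme satisfies $r\ge s-1+\alpha-cm$.
\end{lem}
\begin{IEEEproof}
Order the users at random, and let the first $s$ of them request uniformly random disjoint sets. Let $Lh(k,j)$ be the entropy of the first $k$ caches given the files requested by the first $j$ users. Put
\[
e_k=h(k,k-1)/k,\qquad z_k=e_k-h(k,k)/k\ge0 .
\]
The files requested by the $k$-th user have entropy $L(1-kz_k)\ge0$ given the first $k$ caches and the files requested earlier. By the chain rule and decodability, $r\ge\sum_{k\le s}(1-kz_k)$.

Han's inequality on the remaining files gives $(\nu-k+1)z_k\le e_k$. Han's inequality on the caches gives $e_{k+1}\le e_k-z_k$. Since $e_1\le m$,
\begin{equation}\label{eq:lp}
(\nu-k+1)z_k+\sum_{i<k}z_i\le m,\qquad k\in[s].
\end{equation}

Let $w_k=1$ for $k<s$, and $w_s=\alpha$. For $j<s$ put $\Lambda_j=\sum_{k=j+1}^skw_k/(\nu-j)$, and put $\Lambda_s=0$. Condition~\eqref{eq:cond} says that $\Lambda_j\le c$. Let $b\le s-1$ be the least index with $\Lambda_b\ge\Lambda_{b+1}\ge\dots\ge\Lambda_s$. If $b\ge1$, then $\Lambda_{b-1}<\Lambda_b$, which is equivalent to $b<\Lambda_b$.

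Multiply~\eqref{eq:lp} by $\Lambda_{k-1}-\Lambda_k$ and sum over $k>b$. The coefficient of $z_k$ in the result is $kw_k$ for $k>b$, and it is $\Lambda_b\ge kw_k$ for $k\le b$. Hence $\sum_kkw_kz_k\le\Lambda_bm\le cm$. It follows that $r\ge\sum_kw_k(1-kz_k)\ge s-1+\alpha-cm$.
\end{IEEEproof}

The next lemma chooses the parameters so as to match~\eqref{eq:A} and~\eqref{eq:B}.

\begin{lem}\label{lem:line}
Let $m_0>0$, $0<v\le K$ and $s=\lceil v\rceil$. Suppose that $\nu\ge\max\{s,\ m_0(v+1),\ (m_0+1)v\}$. Then every scheme satisfies
\[
r\ge\frac v2+\frac s2\Big(1-\frac m{m_0}\Big).
\]
\end{lem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:yma} with $\alpha=(v+2-s)/2$ and $c=s/(2m_0)$. Condition~\eqref{eq:cond} becomes
\begin{equation}\label{eq:cond2}
m_0\big[s(v+1)-j(j+1)\big]\le s(\nu-j).
\end{equation}
For $j=0$ this holds by hypothesis. Let $1\le j\le s-1$, so that $1\le j<v$.

If $m_0\ge v$, then $s<2v\le m_0(j+1)$. Adding $sj\le m_0j(j+1)$ to $sm_0(v+1)\le s\nu$ gives~\eqref{eq:cond2}.

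If $m_0\le v$, it suffices to prove~\eqref{eq:cond2} with $\nu$ replaced by $(m_0+1)v$. Both sides are then affine in $m_0$. The inequality holds at $m_0=0$ because $j<v$, and at $m_0=v$ by the previous case.
\end{IEEEproof}

The last lemma is the only converse that uses privacy. Bounds of this type appear in~\cite{YT} for $L=1$ and colluding users, and in~\cite{Lu} for $K=2$ and $N<2L$.

\begin{lem}\label{lem:priv}
In the original model, every private scheme satisfies $r\ge\nu(1-m)$.
\end{lem}
\begin{IEEEproof}
Here we do not condition on $\Theta$. By~\eqref{eq:priv} for users $1$ and $2$, the distribution of $\mathscr M(P)$ given $\D$ depends only on $d_1$, and also only on $d_2$. So it does not depend on $\D$. The metadata is independent of $F$, and $P$ is a function of $(F,\mathscr M(P))$. Hence the joint distribution of $(F,X)$ does not depend on $\D$ either.

Taking $d_1=\mathcal T$ now shows that $H(F_{\mathcal T}\mid X)\le H(Z_1)\le M$ for every $L$-subset $\mathcal T$, up to the negligible metadata. By~\eqref{eq:han}, $H(F\mid X)\le NM/L$. Thus $R\ge N-NM/L$.
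\end{IEEEproof}

\subsection{Comparison with the Achievable Load}
\emph{Case $\nu\le2$.} Lemma~\ref{lem:yma} with $s=\alpha=1$ and $c=1/\nu$ gives $r\ge1-m/\nu$. Memory sharing between $(0,N)$ and $(N,0)$ gives $\Rn/L\le\nu-m\le2r$. This settles both models. From now on let $\nu>2$.

\emph{A bound valid in both models.} We claim that
\begin{equation}\label{eq:half}
2r\ge v:=\min\Big\{K,\ \frac\nu{m+1},\ \frac{\nu-m}m\Big\}.
\end{equation}
We may assume $0<m<\nu$. Indeed, $m=\nu$ is trivial, and $m=0$ follows by letting $m$ decrease to $0$.

If $\lceil v\rceil\le\nu$, the claim is Lemma~\ref{lem:line} with $m_0=m$. Otherwise put $s=\lfloor\nu\rfloor\ge2$. Then $s<v\le\min\{K,\nu/(m+1)\}$, and so $m<1/s\le1/2$. Lemma~\ref{lem:yma} with $\alpha=1$ and $c=s$ gives $r\ge s(1-m)$. Hence
\[
2r(m+1)\ge2s(1-m^2)\ge 3s/2\ge s+1>\nu,
\]
which again proves~\eqref{eq:half}.

By~\eqref{eq:A} and~\eqref{eq:B}, $\min\{\Rn,LK\}\le Lv$. This proves the theorem in the relaxed model. It also proves the theorem in the original model when $m\ge1$, because~\eqref{eq:C} then gives $\Rn\le LK$. Two cases remain.

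\emph{Original model, $m<1$ and $2<\nu\le2K$.} Memory sharing between $m=0$ and $m=1$ in~\eqref{eq:A} gives $\Rn/L\le\nu(2-m)/2$. Lemma~\ref{lem:line} with $m_0=1$ and $v=\nu/2$ gives $r\ge\nu(2-m)/4$.

\emph{Original model, $m<1$ and $\nu>2K$.} Memory sharing between $(0,N)$ and $(L,LK)$ gives $\Rn/L\le\nu(1-m)+Km$. Apply Lemma~\ref{lem:yma} with $s=K$, $\alpha=1$ and $c=K^2/\nu$. Condition~\eqref{eq:cond} holds because $2c(\nu-j)\ge2K^2-Kj$ and
\[
(2K^2-Kj)-\big[K(K+1)-j(j+1)\big]=K(K-1-j)+j(j+1)\ge0 .
\]
So $r\ge K-K^2m/\nu$. Combine this with Lemma~\ref{lem:priv}, using nonnegative weights that sum to $2$:
\[
2r\ge\frac{\nu}{\nu-K}\Big(K-\frac{K^2m}\nu\Big)+\frac{\nu-2K}{\nu-K}\,\nu(1-m)=\nu(1-m)+Km .
\]
This completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:pi}}\label{app:pi}
Group the files into $\lfloor N/L\rfloor$ blocks of $L$ files, and condition on any files left over. This reduces the claim to $L=1$ without privacy.

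Fix $\rho>0$. Suppose that, along a sequence with $M\to\infty$ and $N/M\to\infty$, the load $R=\rho N/M$ is achievable for infinitely many $K$. We show that $\rho\ge2/\pi$. Choose integers $w$ with $w/\max\{M,N/M\}\to\infty$ and $w/N\to0$.

\emph{A random array of demands.} Choose distinct users $(u_i)_{i\in\mathbb Z_w}$ and distinct file indices $f=(f_i)_{i\in\mathbb Z_w}$ uniformly at random. Form $w$ demand tuples $\D^j$, $j\in\mathbb Z_w$, in which user $u_i$ requests $f_{i+j}$. All other demands are independent and uniform. Let $P_j$ be the payload for $\D^j$, with the same $\Theta$ for all $j$, and let $\mathcal S=\{f_i: i\in\mathbb Z_w\}$.

Given the array $(\D^j)_j$, the probability of $f$ is proportional to the product over $i$ of the number of users whose demand sequence is $(f_{i+j})_j$. By the law of large numbers, all these counts are $(1+o(1))K/N^w$ with probability tending to one as $K\to\infty$. So $f$ is asymptotically independent of the array, in total variation.

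For uniformly random subsets $J,I\subseteq\mathbb Z_w$ of sizes $n$ and $k$, define
\[
\varphi(n,k)=H\big(F\mid (P_j)_{j\in J},\,(C_{u_i})_{i\in I},\,F_{\mathcal S}\big),
\]
averaged over all random choices. By submodularity, $\varphi$ is nonincreasing and convex in each variable separately. Also $\varphi(0,0)=N-w$. We claim that, for $K$ large,
\begin{align}
\varphi(n,k)-\varphi(n+1,k)&\le R-\frac1N\sum_{l=1}^k\varphi(0,l),\label{eq:e1}\\
\varphi(n,k)-\varphi(n,k+1)&\le M+1-\frac1N\sum_{l=1}^n\varphi(l,0).\label{eq:e2}
\end{align}

For~\eqref{eq:e1}, the left side is at most $H(P_j\mid (C_{u_i})_{i\in I},F_{\mathcal S})$ for a random $j$. Reveal the $k$ caches in random order, each followed by the file that its user requests in $\D^j$. By decodability, the $l$-th file lowers the entropy of $P_j$ by its own conditional entropy. Its index is uniform among those not yet revealed, independently of the caches. By Han's inequality, this conditional entropy is at least $\varphi(0,l)/N$ on average. This proves~\eqref{eq:e1}.

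For~\eqref{eq:e2}, exchange the roles. Fix one cache and reveal $n$ payloads, each followed by the file that this user decodes from it. The file indices are asymptotically independent of the array, so the same argument applies. The total error tends to $0$ as $K\to\infty$, and we take $K$ large enough that it is at most $1$.

\emph{Passing to the limit.} Interpolate $\varphi$ bilinearly and consider the functions $\varphi(xN/R,\,yN/M)/N$. They are uniformly Lipschitz, and their domains exhaust $[0,\infty)^2$. Along a subsequence they converge locally uniformly to a function $\phi$ with values in $[0,1]$.

The limit is nonincreasing, convex in each variable separately, and has $\phi(0,0)=1$. By~\eqref{eq:e1} and~\eqref{eq:e2}, for $h>0$,
\begin{equation}\label{eq:slopes}
\begin{aligned}
\frac{\phi(x,y)-\phi(x+h,y)}h&\le1-\frac1\rho\int_0^y\phi(0,t)\,dt,\\
\frac{\phi(x,y)-\phi(x,y+h)}h&\le1-\frac1\rho\int_0^x\phi(t,0)\,dt .
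\end{aligned}
\end{equation}
Let $g(x)=\phi(x,x)$, and put
\[
p_1(x)=\frac{\phi(x,x)-\phi(x+h,x)}h,\qquad p_2(x)=\frac{\phi(x+h,x)-\phi(x+h,x+h)}h .
\]
Convexity in the first variable gives $\phi(0,t)\ge g(t)+tp_1(t)$. Convexity in the second variable gives
\[
\phi(t,0)\ge\phi(t+h,0)\ge g(t)-h+tp_2(t).
\]
Insert these bounds into~\eqref{eq:slopes}, applied to $p_1(x)$ and $p_2(x)$, and add the two inequalities. As $h\to0$, $p_1+p_2\to-g'$ boundedly and almost everywhere. We obtain, for almost every $x$,
\begin{equation}\label{eq:ode}
\rho\big(2+g'(x)\big)\ge\int_0^x\big(2g(t)-tg'(t)\big)\,dt=3\int_0^xg(t)\,dt-xg(x).
\end{equation}

\emph{Solving the inequality.} Let
\[
\Psi(x)=\int_0^\infty t^2e^{-xt-\rho t^2/2}\,dt .
\]
Integration by parts gives $\rho\Psi''=x\Psi'+3\Psi$. Also $\Psi'<0$, and $\Psi$, $x\Psi'$, $x^2\Psi''$ are all $O(x^{-3})$. Multiply~\eqref{eq:ode} by $-\Psi'$ and integrate by parts over $[0,\infty)$, using $g(0)=1$:
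\[
\rho\big(2\Psi(0)+\Psi'(0)\big)\ge\int_0^\infty g\,\big(3\Psi+x\Psi'-\rho\Psi''\big)\,dx=0 .
\]
Since $\Psi(0)=\sqrt{\pi/2}\,\rho^{-3/2}$ and $\Psi'(0)=-2\rho^{-2}$, this says that $\rho\ge2/\pi$. \hfill$\square$

\end{document}
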